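\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{The Approximation Threshold for Single-Machine Scheduling\\ with AND/OR-Precedence Constraints Is $2\Delta$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study total weighted completion time on one machine under AND/OR-precedence constraints. For bipartite OR-constraints with at most $\Delta$ OR-predecessors per job, Happach and Schulz obtained the ratio $2\Delta+\eps$, and $2\Delta+2+\eps$ with release dates. We improve these ratios to $2\Delta$ and, for fixed $\Delta$, to $2\Delta+\eps$, and we extend both to all acyclic AND/OR-networks. We also prove that the ratio $2\Delta-\eps$ is NP-hard for every $\Delta$, already for precedence-constrained min-sum set cover. In particular, $4$ is the best possible ratio for precedence-constrained min-sum vertex cover unless $\mathrm{P}=\mathrm{NP}$.
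\end{abstract}

\noindent\textbf{MSC classes:} 90B35; 68W25; 68Q17

\section{Introduction}

This paper determines how well total weighted completion time can be approximated on one machine under AND/OR-precedence constraints. There is a set $N$ of $n$ jobs with non-negative integer processing times $p_j$, weights $w_j$ and, where stated, release dates $r_j$. Each job $j$ has a family $\mathcal U_j$ of non-empty job sets, called its \emph{clauses}. It may start only when each of its clauses contains a completed job. The digraph with an arc $(i,j)$ whenever $i$ lies in a clause of $j$ is assumed to be acyclic. We seek a non-preemptive schedule minimizing $\sum_j w_jC_j$, where $C_j$ is the completion time of $j$. The \emph{width} $\Delta$ of the network is defined recursively by
\[
\omega_j:=\max\Big\{1,\ \max_{U\in\mathcal U_j}\sum_{i\in U}\omega_i\Big\},\qquad \Delta:=\max_{j\in N}\omega_j .
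\]

Happach and Schulz~\cite{HS} introduced the special case $1\,|\,ao\text{-}prec=A\dot\vee B\,|\,\sum w_jC_j$. There, $N=A\dot\cup B$, the AND-constraints (singleton clauses) form a set $E_\wedge\subseteq(A\times A)\cup(B\times B)$, and a job $b\in B$ may have one further clause $\mathcal P(b)\subseteq A$ of OR-predecessors. The width then equals their parameter $\Delta=\max\{1,\max_b|\mathcal P(b)|\}$.

\paragraph*{Precedence-Constrained Min-Sum Set Cover.}
Suppose that $p_a=w_b=1$ and $w_a=p_b=0$ for $a\in A$ and $b\in B$. With $E_\wedge=\emptyset$ this is min-sum set cover (MSSC), whose approximation threshold is $4$~\cite{FLT}. If moreover all $|\mathcal P(b)|=2$, it is min-sum vertex cover (MSVC), which has a $16/9$-approximation~\cite{BBFT}. Allowing $E_\wedge\subseteq A\times A$ gives the \emph{precedence-constrained} versions. Munagala et al.~\cite{MBMW} asked whether a constant ratio survives such constraints. McClintock, Mestre and Wirth~\cite{MMW} gave an $O(\sqrt{|A|})$-approximation and a polynomial lower bound under the planted dense subgraph conjecture; see~\cite{SD} for recent extensions.

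\paragraph*{Improved Approximation Algorithms.}
The main theorem of~\cite{HS} gives the ratio $2\Delta$ for $p_j\in\{0,1\}$ and $2\Delta+\eps$ for general processing times. With release dates, both ratios increase by $2$. We remove the bipartite structure, the $\eps$ in the absence of release dates, and the additive $2$.

\begin{theorem}\label{thm:alg}
For acyclic AND/OR-networks of width $\Delta$ with arbitrary processing times, there is a deterministic $2\Delta$-approximation algorithm. With release dates, there is a deterministic $(2\Delta+\eps)$-approximation algorithm for all fixed $\Delta$ and $\eps>0$.
\end{theorem}

For $\Delta=1$ these guarantees are known, by Hall et al.~\cite{HSSW} and by Sitters and Yang~\cite{SY}.

\paragraph*{A Matching Lower Bound.}
The lower bound recorded in~\cite{HS} is of order $\Delta^{1/3-\eps}$ and assumes the planted dense subgraph conjecture. The problem also contains vertex cover in hypergraphs of rank $\Delta$, but that cannot explain a factor above $\Delta$. Our main result is that the whole factor $2\Delta$ is necessary.

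\begin{theorem}\label{thm:hard}
For every integer $\Delta\ge1$ and every $\eps>0$, it is NP-hard to approximate $1\,|\,ao\text{-}prec=A\dot\vee B,\ p_j\in\{0,1\}\,|\,\sum w_jC_j$ within $2\Delta-\eps$. This holds for precedence-constrained MSSC with $|\mathcal P(b)|=\Delta$ for all $b$, and also for instances with $E_\wedge\subseteq B\times B$.
\end{theorem}

\begin{corollary}
Unless $\mathrm P=\mathrm{NP}$, the ratio $4$ of~\cite{HS} for precedence-constrained MSVC is optimal, and precedence-constrained MSSC has no constant-factor approximation.
\end{corollary}

\paragraph*{Related Work on Hardness of Approximation.}
Bansal and Khot~\cite{BK} proved the case $\Delta=1$ of the lower bound under a variant of the Unique Games Conjecture. They separate graphs with a nearly linear structure from graphs in which any two large sets are adjacent. Unconditional results of this kind are very recent. Following the constant-factor NP-hardness of uniform sparsest cut~\cite{OAI} and work of Bonnet~\cite{Bon}, Jansen and Ohnesorge~\cite{JO} proved a gap for layered graphs and deduced $(2-\eps)$-hardness for makespan on identical machines. Our reduction starts from a gap of the same family, Proposition~\ref{prop}. We prove the exact form that we need in Appendix~\ref{app}, without using these results or any conjecture. What we claim as new in Theorem~\ref{thm:hard} is the range $\Delta\ge2$.

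\paragraph*{Our Techniques.}
The algorithms use random $\alpha$-points~\cite{HSSW,SS}. The idea of giving OR-predecessors a smaller threshold is from~\cite{HS}; we use the threshold $\omega_j\alpha$ for job $j$. For release dates, we follow the decomposition, guessing and list scheduling scheme of~\cite{SY}. The new point is to represent $j$ by the part of its LP distribution between the levels $(\omega_j-1)\alpha$ and $\omega_j\alpha$. Every clause then contains a job whose part both begins and ends earlier.

The lower bound takes the $\Delta$-th power of a gap graph and lets each weighted job choose among $\Delta$ cyclic shifts. A good vertex order breaks this symmetry. It saves a factor $\Delta$ in work, and a further factor $2$ because the weight is then completed at a constant rate.

\section{A $2\Delta$-Approximation for AND/OR-Networks}\label{sec:alg}

Let $\eta=1/(2n^2)$, $\tau_0=0$ and $\tau_l=(1+\eta)^{l-1}$ for $1\le l\le L$, where $L\geq 1$ is minimal with $\tau_L\ge\sum_jp_j$. The variable $x_{jl}$ is the fraction of $j$ completed by time $\tau_l$. We minimize $\sum_jw_j\overline C_j$, with $\overline C_j=\sum_{l\ge1}\tau_l(x_{jl}-x_{j,l-1})$, subject to
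\begin{subequations}
\begin{align}
0\le x_{j0}\le\dots\le x_{jL}&=1 &&\forall j,\\
x_{jl}&=0 &&\forall j,l:\ p_j>\tau_l,\label{lp:long}\\
\textstyle\sum_jp_jx_{jl}&\le\tau_l &&\forall l,\label{lp:cap}\\
x_{jl}&\le\textstyle\sum_{i\in U}x_{il} &&\forall j,l,\ \forall U\in\mathcal U_j.\label{lp:prec}
\end{align}
\end{subequations}
This LP has polynomial size and value at most $(1+\eta)\mathrm{OPT}$. Fix an optimal solution. For $\alpha\in(0,1/\Delta]$, let $d_j(\alpha)=\min\{\tau_l: x_{jl}\ge\omega_j\alpha\}$. The \emph{$\alpha$-schedule} orders the jobs by $d_j(\alpha)$ and breaks ties by a fixed topological order. It changes only at the values $\alpha=x_{jl}/\omega_j$, so Algorithm~1 can return the best $\alpha$-schedule in polynomial time.

\begin{lemma}\label{lem:alg}
Algorithm 1 is a $\big(2\Delta-\frac{\Delta}{n^2+1}\big)$-approximation.
\end{lemma}

\begin{proof}
Let $d_j(\alpha)=\tau_l$ and $U\in\mathcal U_j$. By~\eqref{lp:prec}, $\sum_{i\in U}x_{il}\ge\omega_j\alpha\ge\sum_{i\in U}\omega_i\alpha$. So some $i\in U$ has $d_i(\alpha)\le d_j(\alpha)$, and the schedule is feasible.

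Every job $i$ up to and including $j$ has $x_{il}\ge\alpha$. Thus $C_j\le d_j(\alpha)/\alpha$ by~\eqref{lp:cap}, and $C_j\le n\,d_j(\alpha)$ by~\eqref{lp:long}. With $n'=\max\{n,\Delta\}$ we get $\max\{\alpha,1/n'\}\,C_j\le d_j(\alpha)$. Since $d_j(\alpha)$ is at most the $\Delta\alpha$-quantile of a distribution with mean $\overline C_j$,
\begin{equation}\label{eq:quantile}
\int_0^{1/\Delta}d_j(\alpha)\,d\alpha\le\frac{\overline C_j}{\Delta}.
\end{equation}
Moreover, $\int_0^{1/\Delta}\max\{\alpha,1/n'\}\,d\alpha=\frac1{2\Delta^2}+\frac1{2n'^2}\ge\frac{1+n^{-2}}{2\Delta^2}$. Hence some $\alpha$-schedule costs at most $2\Delta\frac{1+\eta}{1+n^{-2}}\mathrm{OPT}$, which is the claimed bound.
\end{proof}

This proves the first part of Theorem~\ref{thm:alg}. If there are release dates, extend the horizon by $\max_jr_j$ and replace $p_j$ by $r_j+p_j$ in~\eqref{lp:long}. The same order then gives $C_j\le d_j(\alpha)+d_j(\alpha)/\alpha\le2d_j(\alpha)/\alpha$, and hence a $6\Delta$-approximation. We use it as a starting point in the next section.

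\section{Release Dates}

For $\Delta=1$ the problem is $1\,|\,r_j,prec\,|\,\sum w_jC_j$, which has a $(2+\eps)$-approximation~\cite{SY}. So let $\Delta\ge2$. A \emph{partial schedule} processes a subset of the jobs and respects all their clauses and release dates. If we run partial schedules in disjoint time windows and keep only the first copy of each job, we again get a partial schedule. We first treat a bounded time window.

\begin{lemma}\label{lem:bounded}
Suppose that $p_j\ge1$ and $r_j\ge\tau\geq 1$ for all $j$. Let $J\subseteq N$, and suppose that a partial schedule containing $J$ ends by time $H$ and has $\sum_{j\in J}w_jC_j=Z$. By solving $(nH)^{O(H/\tau)}$ LPs with $O(nH)$ variables, one can find a partial schedule containing $J$ with $\sum_{j\in J}w_jC_j\le2\Delta Z$.
\end{lemma}

\begin{proof}
We may assume integer start times. Call $j$ \emph{long} if $p_j>\tau$. The given schedule has at most $H/\tau$ long jobs, and we guess them and their start times.

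Let $x_j(t)\in[0,1]$ be the fraction of $j$ started by the integer time $t$. It is non-decreasing in $t$, zero for $t<r_j$, and constant for $t\ge H-p_j$. For long jobs it is fixed by the guess. We require $x_j(H)=1$ for $j\in J$, and for all $t$,
\begin{equation}\label{eq:lp2}
\sum_j\big(x_j(t)-x_j(t-p_j)\big)\le1,\qquad x_j(t)\le\sum_{i\in U}x_i(t-p_i)\quad(j\in N,\ U\in\mathcal U_j).
\end{equation}
We minimize $\sum_{j\in J}w_j\overline C_j$, where $\overline C_j$ is the mean completion time. The optimum is at most $Z$.

For $\alpha\in(0,1/\Delta]$, select the jobs with $x_j(H)\ge\omega_j\alpha$. These include $J$. For a selected job put
\[
\rho_j=\min\{t:x_j(t)>(\omega_j-1)\alpha\},\qquad s_j=\min\{t:x_j(t)\ge\omega_j\alpha\},\qquad d_j=s_j+p_j .
\]
Then $r_j\le\rho_j\le s_j$. Whenever the machine is free at a time $t$, start a job with smallest $d_j$ among the unscheduled selected jobs with $\rho_j\le t$, if there is one.

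To see feasibility, let $j$ be selected and $U\in\mathcal U_j$. By~\eqref{eq:lp2}, the set $U'=\{i\in U:x_i(s_j-p_i)\ge\omega_i\alpha\}$ is non-empty. Suppose that all $i\in U'$ had $x_i(\rho_j-p_i)\le(\omega_i-1)\alpha$. The other $i\in U$ have $x_i(\rho_j-p_i)<\omega_i\alpha$, so~\eqref{eq:lp2} would give $x_j(\rho_j)\le(\omega_j-1)\alpha$, a contradiction. Hence some selected $i\in U$ has both $\rho_i<\rho_j$ and $d_i<d_j$, and it is scheduled before $j$.

Next we show that $C_j\le d_j/\alpha$. Take the maximal run of consecutive jobs $i$ with $d_i\le d_j$ that ends with $j$ and has no idle time. Let it start at time $s$, and let $\rho$ be its smallest value $\rho_i$. The LP processes an $\alpha$-fraction of each job of the run within $[\rho,d_j]$. Therefore
\[
C_j\le s+(d_j-\rho)/\alpha .
\]
As $1/\alpha\ge2$, it suffices to prove $s\le2\rho$. If no job ends at $s$, then $s=\rho$. Otherwise a job $k$ with $d_k>d_j$ ends at $s$, and the priority rule gives $\rho_k\le s-p_k<\rho$. If $k$ is not long, then $p_k\le\tau\le\rho$. If $k$ is long, it fills $[\rho_k,\rho_k+p_k]$ in the LP. Another job starts with positive mass at $\rho>\rho_k$, so $\rho\ge\rho_k+p_k\ge p_k$. In both cases $s<\rho+p_k\le2\rho$.

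Draw $\alpha$ with density $2\Delta^2\alpha$. As in~\eqref{eq:quantile}, $\E[C_j]\le2\Delta\overline C_j$ for $j\in J$. There are only $O(nH)$ different outcomes, and we keep the best.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:alg}]
Let $C^*$ be optimal, and let $C^0$ be the $6\Delta$-approximate schedule from Section~\ref{sec:alg}. Jobs with $C^0_j=0$ stay at time $0$. Take a large integer $M$, put $K=M^2$, and draw $o$ uniformly from $\{0,\dots,K-1\}$. For $i\in\mathbb Z$ let
\[
b_i=2^{o+iK},\qquad t_i=(M+1)b_i,\qquad J_i=\{j:b_i<C^0_j\le b_{i+1}\}.
\]
If $i(j)$ is the index with $j\in J_{i(j)}$, then $\E[t_{i(j)}]\le2(M+1)C^0_j/K\le4C_j^0/M$.

Fix $i$ with $J_i\ne\emptyset$. To \emph{truncate} a partial schedule containing $J_i$, keep the jobs completed by time $Mb_{i+1}$. From that time on, run a shifted copy of the part of $C^0$ completed by $b_{i+1}$. The result contains $J_i$ and ends by $t_{i+1}$. Completion times in $J_i$ grow by a factor of at most $1+1/M$.

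Let $u=t_i/n$, and round the data to $p_j'=u(\lfloor p_j/u\rfloor+1)$ and $r_j'=u(\lceil r_j/u\rceil+n)$. Number the jobs of the truncation of $C^*$ by $k=0,1,\dots$, and move job $k$ from its start time $S$ to $u(\lceil S/u\rceil+n+k)$. This is feasible for the rounded data and delays each completion by at most $3t_i$. So Lemma~\ref{lem:bounded} applies to $J_i$ in units of $u$, with $\tau=n$ and $H=(2^K+3)n$. We truncate its output and obtain a partial schedule within $[t_i,t_{i+1}]$.

Together these partial schedules give a feasible schedule of cost at most
\[
2\Delta\big(1+\tfrac1M\big)\sum_{j:\,C_j^0>0}w_j\Big(\big(1+\tfrac1M\big)C_j^*+3t_{i(j)}\Big).
\]
The expectation is at most $(2\Delta+O(\Delta^2/M))\mathrm{OPT}$. Choose $M=O(\Delta^2/\eps)$ and try all $o$.
\end{proof}

\section{NP-Hardness of Improving the Factor $2\Delta$}\label{sec:hard}

The \emph{density} of a subset of a finite set is its relative size. The following gap is proved in Appendix~\ref{app}.

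\begin{proposition}\label{prop}
For every $\eps>0$, it is NP-hard to distinguish the following cases for a graph on a vertex set $V$ with $|V|\ge1/\eps$ and a loop at each vertex.
\begin{description}
\item[Yes:] There are a bijection $\pi:V\to\{1/|V|,2/|V|,\dots,1\}$ and a set $V_0$ of density at most $\eps$ such that $|\pi(u)-\pi(v)|\le\eps$ for all edges $uv$ with $u,v\notin V_0$.
\item[No:] Any two vertex sets of density at least $\eps$ are joined by an edge.
\end{description}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take a graph as in Proposition~\ref{prop}, and let $\Gamma(u)$ be the neighborhood of a vertex $u$. For a tuple $u\in V^k$ let $\Gamma(u)=\Gamma(u_1)\times\dots\times\Gamma(u_k)$. Let $\sigma$ be the cyclic shift on $V^\Delta$, and let $M=\lceil\Delta/\eps\rceil$. We build the following instance of precedence-constrained MSSC.
\begin{itemize}
\item For each $v\in V^\Delta$, the set $A$ contains a chain of $M$ jobs.
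\item For each $u\in V^\Delta$ and $0\le k<\Delta$, the set $A$ contains a job $a_{u,k}$. Its AND-predecessors are the chains of all $v\in\Gamma(\sigma^ku)$.
\item For each $u\in V^\Delta$, the set $B$ contains a job $b_u$ with $\mathcal P(b_u)=\{a_{u,0},\dots,a_{u,\Delta-1}\}$.
\end{itemize}
We measure time in units of $M|V|^\Delta$, and cost as the average completion time of the jobs $b_u$. The chains take total time $1$, and the jobs $a_{u,k}$ take at most $\eps$. Implicit constants depend only on $\Delta$.

In the Yes-case, we first process the chains of all $v$ with a coordinate in $V_0$. This takes time at most $\Delta\eps$. Next we process the remaining chains with
\begin{equation}\label{eq:lead}
\pi(v_1)\ge\max_i\pi(v_i)-2\eps,
\end{equation}
in order of $\pi(v_1)$. All other chains come last. Each $a_{u,k}$ and $b_u$ is inserted as soon as it is available.

Let $u$ have no coordinate in $V_0$, and put $s=\max_i\pi(u_i)$. Choose $k$ such that the first coordinate of $\sigma^ku$ attains this maximum. If $v\in\Gamma(\sigma^ku)$ has no coordinate in $V_0$, then $\pi(v_1)\ge s-\eps$ and $\pi(v_i)\le s+\eps$ for all $i$. So $v$ satisfies~\eqref{eq:lead} and $\pi(v_1)\le s+\eps$. Counting the tuples with these two properties gives
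\[
C_{b_u}\le\int_0^sx^{\Delta-1}\,dx+O(\eps)=\frac{s^\Delta}{\Delta}+O(\eps).
\]
The maximum of $\Delta$ independent uniform variables on $[0,1]$ has a uniformly distributed $\Delta$-th power. Hence the average of $s^\Delta$ over $u\in V^\Delta$ is $1/2+O(\eps)$. The tuples $u$ that meet $V_0$ contribute $O(\eps)$. So the cost is at most $1/(2\Delta)+O(\eps)$.

In the No-case, we claim that a set $Y\subseteq V^k$ of density at least $k\eps$ meets $\Gamma(u)$ for all but a $k\eps$-fraction of the $u\in V^k$. For $k=1$ this follows from the hypothesis. For $k>1$, let $Y'\subseteq V^{k-1}$ consist of the tuples whose fiber in $Y$, along the last coordinate, has density at least $\eps$. Then $Y'$ has density at least $(k-1)\eps$. By induction, $\Gamma(u_1,\dots,u_{k-1})$ contains an element of $Y'$ except with probability $(k-1)\eps$. The fiber of this element meets $\Gamma(u_k)$ except with probability $\eps$. This proves the claim.

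Now take any schedule. At time $1-\Delta\eps$, the unfinished chains have density at least $\Delta\eps$. For all but a $\Delta^2\eps$-fraction of the $u$, each of the sets $\Gamma(\sigma^ku)$ thus contains an unfinished chain, and $b_u$ is not complete. The cost is at least $1-O(\eps)$. The ratio between the two cases tends to $2\Delta$ as $\eps\to0$.

For the variant with $E_\wedge\subseteq B\times B$, let $A=V^\Delta$ consist of unit jobs of weight zero. For each $u$ and each choice of $v^k\in\Gamma(\sigma^ku)$, $0\le k<\Delta$, put a job of length and weight zero into $B$, with OR-predecessors $v^0,\dots,v^{\Delta-1}$. Make $b_u$ an AND-successor of all these jobs. By distributivity, $b_u$ can be completed exactly when one of the sets $\Gamma(\sigma^ku)$ is finished. So the same analysis applies.
\end{proof}

\section{Conclusion}

For each fixed $\Delta$, the approximation threshold is $2\Delta$ throughout the range from precedence-constrained MSSC to general AND/OR-networks with release dates. Without release dates the threshold is attained. With release dates our algorithm only approaches it, and its running time is polynomial only for fixed $\Delta$ and $\eps$. It would be interesting to remove both restrictions.

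\begin{thebibliography}{99}\small
\bibitem{AK} P.~Austrin and S.~Khot. A simple deterministic reduction for the gap minimum distance of code problem. \emph{IEEE Trans. Inf. Theory} 60, 2014.
\bibitem{BBFT} N.~Bansal, J.~Batra, M.~Farhadi and P.~Tetali. Improved approximations for min sum vertex cover and generalized min sum set cover. \emph{SODA}, 2021.
\bibitem{BK} N.~Bansal and S.~Khot. Optimal long code test with one free bit. \emph{FOCS}, 2009.
\bibitem{BLR} M.~Blum, M.~Luby and R.~Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J. Comput. Syst. Sci.} 47, 1993.
\bibitem{Bon} \'E.~Bonnet. Constant-factor hardness of treewidth and related parameters. arXiv:2612.04558.
\bibitem{FLT} U.~Feige, L.~Lov\'asz and P.~Tetali. Approximating min sum set cover. \emph{Algorithmica} 40, 2004.
\bibitem{Fro} R.~Fr\"oberg. An inequality for Hilbert series of graded algebras. \emph{Math. Scand.} 56, 1985.
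\bibitem{HSSW} L.~A.~Hall, A.~S.~Schulz, D.~B.~Shmoys and J.~Wein. Scheduling to minimize average completion time: Off-line and on-line approximation algorithms. \emph{Math. Oper. Res.} 22, 1997.
\bibitem{HS} F.~Happach and A.~S.~Schulz. Approximation algorithms and LP relaxations for scheduling problems related to min-sum set cover. arXiv:2001.07011. Journal version in \emph{Math. Oper. Res.} 49, 2024.
\bibitem{JO} K.~Jansen and F.~Ohnesorge. The approximation threshold for moldable precedence scheduling. arXiv:2612.48269.
\bibitem{Khot} S.~Khot. Ruling out PTAS for graph min-bisection, dense $k$-subgraph, and bipartite clique. \emph{SIAM J. Comput.} 36, 2006.
\bibitem{LFKN} C.~Lund, L.~Fortnow, H.~Karloff and N.~Nisan. Algebraic methods for interactive proof systems. \emph{J. ACM} 39, 1992.
\bibitem{Mar} K.~Marton. A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inf. Theory} 32, 1986.
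\bibitem{MMW} J.~McClintock, J.~Mestre and A.~Wirth. Precedence-constrained min sum set cover. \emph{ISAAC}, 2017.
\bibitem{Mos} E.~Mossel. Gaussian bounds for noise correlation of functions. \emph{Geom. Funct. Anal.} 19, 2010.
\bibitem{MBMW} K.~Munagala, S.~Babu, R.~Motwani and J.~Widom. The pipelined set cover problem. \emph{ICDT}, 2005.
\bibitem{OAI} OpenAI. Constant-factor hardness of uniform sparsest cut. Preprint, github.com/openai/math, 2026.
\bibitem{RS} R.~Rubinfeld and M.~Sudan. Robust characterizations of polynomials with applications to program testing. \emph{SIAM J. Comput.} 25, 1996.
\bibitem{SS} A.~S.~Schulz and M.~Skutella. Random-based scheduling: New approximations and LP lower bounds. \emph{RANDOM}, 1997.
\bibitem{SY} R.~Sitters and L.~Yang. A $(2+\epsilon)$-approximation for precedence constrained single machine scheduling with release dates and total weighted completion time objective. arXiv:1706.07604.
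\bibitem{SD} M.~Szyfelbein and D.~Dereniowski. Precedence-constrained decision trees and coverings. arXiv:2602.21312.
\bibitem{Wit} H.~S.~Witsenhausen. On sequences of pairs of dependent random variables. \emph{SIAM J. Appl. Math.} 28, 1975.
\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop}}\label{app}

We first build an algebraic proof system, then turn it into homogeneous linear equations, derive a small gap for a hitting problem, and finally amplify that gap. The passage through homogeneous equations and low-weight solutions is modeled on Khot's quasi-random PCP~\cite{Khot}.

The notation here is independent of the scheduling notation. All distributions are uniform on explicit lists of polynomial length, possibly with repetitions. All instances are assumed large. Random variables $x,y$ have \emph{correlation at most $\lambda$} if $|\operatorname{Cov}(\phi(x),\psi(y))|\le\lambda\|\phi\|_2\|\psi\|_2$ for all real functions $\phi,\psi$. We use three standard facts.
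\begin{itemize}
\item[(F1)] A map between finite abelian groups that violates additivity on an $\eps$-fraction of pairs is $O(\eps)$-close to a homomorphism~\cite{BLR}.
\item[(F2)] If independent pairs $(x_i,y_i)$ each have correlation at most $\lambda$, then so have the vectors $(x_i)_i$ and $(y_i)_i$~\cite{Wit}.
\item[(F3)] Let $f$ be a function of i.i.d.\ variables with $|f|\le1$ that is symmetric in $k$ of them. Its conditional expectation given $l$ of these $k$ has variance at most $1/\lfloor k/l\rfloor$. (Disjoint blocks give mutually orthogonal projections of $f-\E f$ with equal norms.)
\end{itemize}

\subsection{An Algebraic Proof System}

Let $\F=\F_q$ with $q=2^{14}$, and let $\Tr:\F\to\F_2$ be the trace. A multiset $\mathcal A$ in an $\F$-vector space is \emph{$\lambda$-biased} if every non-trivial additive character has mean in $[-\lambda,\lambda]$ on $\mathcal A$. By Fourier expansion, $z$ and $z+ta$ then have correlation at most $\lambda$, for uniform $z$, uniform $a\in\mathcal A$ and any fixed $t\ne0$.

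The first lemma is a Hilbert series estimate in the spirit of~\cite{Fro}.

\begin{lemma}\label{lem:poly}
Fix $C\ge1$. For any set of at most $Cm$ directions in $\F^m$, one can find in time $2^{O(m)}$ a multilinear polynomial of degree $\Omega(m)$ that is affine on all lines with these directions.
\end{lemma}

\begin{proof}
Let $\xi=1/(4qC)$. For a translation-invariant space $V$ of multilinear polynomials, let $V_{\le j}$ be its subspace of degree at most $j$, and put $\Phi(V)=(1-\xi)\sum_{j\ge0}\xi^j\dim V_{\le j}\le\dim V$. The full space has $\Phi=(1+\xi)^m$. For a direction $a$ and $t\in\F$, consider the operator
\[
P(x)\ \mapsto\ P(x+ta)-P(x)-t\big(P(x+a)-P(x)\big).
\]
It commutes with translations and maps $V_{\le j}$ into $V_{\le j-2}$. So its kernel $V'$ in $V$ is translation-invariant, and $\Phi(V')\ge(1-\xi^2)\Phi(V)$. There are at most $qCm$ such operators. Their common kernel therefore has dimension at least $((1+\xi)(1-\xi/4))^m\ge(1+\xi/2)^m$. For small $c>0$ this exceeds $\sum_{j\le cm}\binom mj$, so the kernel contains a polynomial of degree above $cm$. Linear algebra finds it.
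\end{proof}

We reduce from the solvability of bilinear systems over $\F$,
\begin{equation}\label{eq:sys}
\textstyle\sum_{S,T}c_{EST}\,\sigma_S\tau_T=b_E\quad\text{for all }E.
\end{equation}
This is NP-hard. Indeed, $\sigma_0\tau_0=1$ and $\sigma_i\tau_0=\sigma_0\tau_i$ force $\sigma_i\tau_j=x_ix_j$ with $x_i=\sigma_i/\sigma_0$, so arbitrary quadratic systems can be expressed.

Fix $\lambda>0$. Identify $\F^m$ with the field $G=\F_{q^m}$ through a basis $1,\vartheta,\dots,\vartheta^{m-1}$. Let $\mathcal D$ be the multiset $\{\vartheta^ia_s:0\le i<m,\ 1\le s\le C\}$. For independent uniform $a_s\in G$, a non-trivial character takes independent uniform signs on $\mathcal D$. By Hoeffding's inequality and a union bound, some choice with $C=C(\lambda)$ is $\lambda$-biased. Exhaustive search finds it in time $2^{O(m)}$.

Apply Lemma~\ref{lem:poly} to the $O(m)$ distinct directions in $\bigcup_{i=0}^{m+1}\vartheta^i\mathcal D$. Scale the resulting polynomial $P$ so that a monomial $x^I=\prod_{i\in I}x_i$ of top degree has coefficient $1$. Define
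\[
\partial_if(x)=f(x)+f(x+\vartheta^i),\qquad D=\prod_{i\in I}\partial_i,\qquad P_S=\Big(\prod_{i\in I\setminus S}\partial_i\Big)P\quad(S\subseteq I).
\]
Each $P_S$ is affine in the same directions as $P$ and has degree at most $|S|$. For $|S|=|S'|$,
\begin{equation}\label{eq:dual}
D(P_{I\setminus S}P_{S'})\text{ is the constant $1$ if $S=S'$, and the constant $0$ otherwise.}
\end{equation}
It is constant because the product has degree at most $|I|$. To evaluate it, set the variables outside $I$ to zero. Then $P_S$ becomes $x^S$ plus monomials on proper subsets of $S$. If $S\ne S'$, the product omits a variable of $I$. If $S=S'$, its top part is $x^I$. This proves~\eqref{eq:dual}. In particular, the $P_S$ with a given $|S|$ are linearly independent.

Since $|I|=\Omega(m)$, a value of $m$ logarithmic in the input size lets us index the variables and equations of~\eqref{eq:sys} by the subsets of $I$ of size $\lfloor|I|/2\rfloor$, padding with zeros. For $z=(x,x',y)\in Z:=G^3$ let
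\[
c(z)=\sum_{E,S,T}c_{EST}P_{I\setminus S}(x)P_{I\setminus T}(x')P_E(y),\qquad b(z)=\sum_Eb_EP_E(y).
\]
The multiset $\mathcal A=\mathcal D^3\cup\vartheta\mathcal D^3$ is $\lambda$-biased in $Z$. Let $U_i=\{0,1\}^2\times\{0\}\subseteq Z$ for $i\in I$, and $U_i=\{0\}$ otherwise. A \emph{table} is a map $g=(f,f',g_0,\dots,g_m):Z\to\F^{m+3}$. Our test draws $z\in Z$, $a\in\mathcal A$, $v\in0\times G\times G$ and $v'\in G\times0\times G$, and checks the following.
\begin{itemize}
\item[(T1)] All coordinates of $t\mapsto g(z+ta)$ have degree at most $5$.
\item[(T2)] $f(z+v)=f(z)$ and $f'(z+v')=f'(z)$.
\item[(T3)] $g_0(z)=c(z)f(z)f'(z)$, \ $g_m(z)=b(\vartheta^mz)$, \ and $g_{i+1}(z)=\sum_{u\in U_i}g_i(\vartheta z+u)$ for $0\le i<m$.
\end{itemize}
Condition (T3) is a form of sum-check~\cite{LFKN}. The analysis below iterates the majority correction of~\cite{RS}.

\begin{lemma}\label{lem:pcp}
If~\eqref{eq:sys} is solvable, some table always passes. If $\lambda$ and $\eps$ are below an absolute constant and some table passes with probability $1-\eps$, then~\eqref{eq:sys} is solvable.
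\end{lemma}

\begin{proof}
Write $g_i(z)=h_i(\vartheta^iz)$. The recurrence in (T3) reads $h_{i+1}(z)=\sum_{u\in U_i}h_i(z+\vartheta^iu)$. Given $f$ and $f'$, it follows that (T3) can be satisfied for all $z$ if and only if
\begin{equation}\label{eq:sumcheck}
D_xD_{x'}(cff')=b .
\end{equation}
For a solution of~\eqref{eq:sys}, take $f=\sum_S\sigma_SP_S(x)$ and $f'=\sum_T\tau_TP_T(x')$. Then~\eqref{eq:sumcheck} follows from~\eqref{eq:dual}. Each $h_i$ is a sum of products of five factors that are affine along $\vartheta^i\mathcal A$, so (T1) holds.

For the converse, call $(z,a)$ \emph{bad} if it violates (T1). Let $\mathcal A'$ consist of the directions for which at most a $\sqrt\eps$-fraction of the $z$ are bad. It contains all but a $\sqrt\eps$-fraction of $\mathcal A$, so it is $\lambda'$-biased with $\lambda'=\lambda+O(\sqrt\eps)$.

Suppose that each direction in $\mathcal A'$ has a bad fraction of at most $\eta\le\sqrt\eps$. Let $\phi_a(z)$ indicate that $(z,a)$ is bad. With all directions drawn from $\mathcal A'$, put
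\[
\phi=\E_a\phi_a,\qquad \mathcal T\psi(z)=\sum_{t\ne0}\E_a\psi(z+ta),\qquad g^a(z)=\sum_{t\ne0}g(z+ta).
\]
Let $g'(z)$ be the most frequent value of $g^a(z)$. If $(z,a)$ is not bad, then $g^a(z)=g(z)$. So $g'$ is $2\eta$-close to $g$. If no pair $(z+ta,a')$ or $(z+ta',a)$ with $t\ne0$ is bad, then $g^a(z)$ and $g^{a'}(z)$ both equal $\sum_{t,t'\ne0}g(z+ta+t'a')$. Hence $\Pr_a[g^a(z)\ne g'(z)]\le2\mathcal T\phi(z)$.

Fix $e\in\mathcal A'$, and let $(z,e)$ be bad for $g'$. For every $a$, either $g^a\ne g'$ somewhere on this line, or some $(z+ta,e)$ with $t\ne0$ is bad for $g$. Averaging over $a$ gives
\[
1\le\mathcal T\phi_e(z)+2\sum_{s\in\F}\mathcal T\phi(z+se).
\]
The right side has mean square $O(\eta^2+\lambda'^2\eta)\le\eta/2$. So the bound $\eta$ is halved for $g'$. Iterating, we reach a table that is $O(\sqrt\eps)$-close to $g$ and has no bad pair with a direction in $\mathcal A'$.

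For this table, consider the difference of the two sides of any identity in (T2) or (T3), with $v,v'$ fixed. It has degree at most $13$ along all $a\in\mathcal D^3$ with $a,\vartheta a\in\mathcal A'$. These directions have bias $\lambda''=\lambda+O(\sqrt\eps)$. If the difference has a support of density $\beta>0$, the lines through the support give $1-13/(q-1)\le\beta+\lambda''$. So a difference with support of density $O(\sqrt\eps)$ vanishes identically.

Thus (T3) holds for all $z$. Likewise, the first identity of (T2) holds for all $z$ for more than half of the $v$. These $v$ form a subgroup, so it holds for all $v$, and $f$ depends only on $x$. In the same way $f'$ depends only on $x'$. Put $\sigma_S=D(P_{I\setminus S}f)(0)$ and $\tau_T=D(P_{I\setminus T}f')(0)$. Evaluating~\eqref{eq:sumcheck} at $x=x'=0$ and comparing the coefficients of the $P_E$ gives~\eqref{eq:sys}.
\end{proof}

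\subsection{Homogeneous Linear Equations}

For $F:X\to\F_2$, a tuple $(x_1,\dots,x_d)\in X^d$ stands for the equation $\sum_jF(x_j)=0$. The \emph{weight} of $F$ is the density of its support, and $s(F)=\Pr_{x,x'}[F(x)\ne F(x')]$. The next proof separates rank one from higher rank by weight, as in~\cite{AK}.

\begin{lemma}\label{lem:lin}
There are a power of two $d$ and $\eps_0>0$ such that the following problem is NP-hard for every $\lambda>0$. The input consists of distributions $\mathcal M,\mathcal H$ on $X^d$ with uniform marginals, where any two entries of $\mathcal M$ have correlation at most $\lambda$. One has to distinguish:
\begin{description}
\item[Yes:] Some $F$ of weight $1/4$ satisfies all equations of $\mathcal M$ and $\mathcal H$.
\item[No:] Every $F$ that violates $\mathcal H$ with probability at most $\eps_0$ has $s(F)\notin[\frac1{4d},\frac38+\eps_0]$.
\end{description}
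\end{lemma}

\begin{proof}
We may assume that $\lambda$ is small. Add a constant coordinate $1$ to the table $g$. Let $W=\F^{m+4}$ and $X=Z\times W\times W$, which has polynomial size. The intended solution is
\[
F(z,w,w')=\ell_z(w)\ell_z(w'),\qquad \ell_z(w)=\Tr\langle w,g(z)\rangle .
\]
It has weight $1/4$. Fix $w_0\in W$, supported on the constant coordinate, with $\ell_z(w_0)=1$. In the equations below, $Q_z(w,w')$ abbreviates $\sum_{i,j\in\{0,1\}}F(z,u+iw,u'+jw')$ with fresh uniform $u,u'\in W$. This equals $F(z,w,w')$ if $F(z,\cdot,\cdot)$ is $\F_2$-bilinear.

Let $\mathcal K$ be the $\F_2$-span of the functions $(t,\alpha,\alpha')\mapsto\Tr(\alpha p(t))\Tr(\alpha'p'(t))$ on $\F^3$, with $\deg p,\deg p'\le5$. In a member of $\mathcal K$, the coefficient of $\alpha^{2^i}\alpha'^{2^j}$ is a sum of terms $p(t)^{2^i}p'(t)^{2^j}$. As $i$ and $j$ have cyclic distance at most $7$ modulo $14$, this coefficient is a Frobenius power of a polynomial of degree at most $5(1+2^7)=645$. So a non-zero member of $\mathcal K$ vanishes identically in $(\alpha,\alpha')$ for at most $645<0.04(q-1)$ values of $t$.

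The distribution $\mathcal H$ picks one of five types of equation, with all choices uniform.
\begin{itemize}
\item[(H1)] The sum of two independent three-term additivity tests, each in a random one of the last two arguments of $F$.
\item[(H2)] $Q_z(w+w_0,w)=0$.
\item[(H3)] $Q_z(w_0,w_0)=Q_{z'}(w_0,w_0)$.
\item[(H4)] A parity check of $\mathcal K$, applied to $(t,\alpha,\alpha')\mapsto Q_{z+ta}(\alpha w,\alpha'w')$ with $a\in\mathcal A$.
\item[(H5)] The trace of an $\F$-linear combination of the equations checked in one run of (T1)--(T3).
\end{itemize}
In (H5), constants and linear terms have the form $\ell_z(w)\ell_z(w_0)$. The trace of a multiple of $f(z)f'(z)$ is a sum of $14$ products $\ell_z(w)\ell_z(w')$. So (H5) is a sum of a fixed number of terms $Q$, each at a uniformly distributed point of $Z$.

All five types have bounded even length. Let $d\ge q$ be a power of two bounding these lengths, and pad with uniform points that are each used twice. Let $\mathcal M$ list the points of $d/q$ independent lines in $X$, each with a uniform base point and a direction from $\mathcal A\times W\times W$. This multiset is $\lambda$-biased, which gives the correlation bound. On such a line, the intended $F$ is a product of traces of two polynomials of degree at most $6$. Its $\F_2$-degree is at most $4<14$, so it sums to zero. It satisfies $\mathcal H$ by construction. This proves the Yes-case.

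Now let $F$ violate $\mathcal H$ with probability at most $\eps_0$, and let $s(F)\in[\frac1{4d},\frac38+\eps_0]$. Both conditions also hold for $F+1$. By (H1), we may thus assume that $F$ passes the additivity tests with probability $1-O(\eps_0)$. Apply (F1) in $w$, and then to the map sending $w'$ to the resulting linear form. This shows that $F$ is $O(\eps_0)$-close to a family of $\F_2$-bilinear forms, which we now denote by $Q_z$. They violate (H2)--(H5) with probability $O(\eps_0)$.

Let $\pi_0,\pi_1,\pi_2$ be the fractions of $z$ where $Q_z$ has rank $0$, rank $1$, and rank at least $2$. A form of rank $r$ has weight $(1-2^{-r})/2$. The bounds on $s(F)$ give $1-\pi_0\ge1/(10d)$ and $\frac14\pi_1+\frac38\pi_2\le\frac14+O(\eps_0)$, that is,
\begin{equation}\label{eq:rank}
\pi_2\le2\pi_0+O(\eps_0).
\end{equation}
If $Q_z\ne0$ but $Q_{z+ta}=0$ for more than $645$ values of $t$, then (H4) fails for this $z$ and $a$ with probability at least $1/8$. So for random $t\neq 0$,
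\[
0.96-O(\eps_0)\le\Pr[Q_{z+ta}\ne0\mid Q_z\ne0]\le1-\pi_0+\lambda .
\]
Hence $\pi_0\le0.05$, and $\pi_1\ge0.8$ by~\eqref{eq:rank}.

A rank-one form $\ell\otimes\ell'$ either violates (H2) for at least a quarter of all $w$, or satisfies it identically. In the latter case $\ell$ equals $\ell(w_0)$ on the affine hyperplane $\ell'=1$, so $\ell=\ell'$ and $\ell(w_0)=1$. Thus $Q_z(w_0,w_0)=1$ for at least $3/4$ of the $z$. By (H3), this holds for all but an $O(\eps_0)$-fraction. Then $\pi_0=O(\eps_0)$, and $\pi_2=O(\eps_0)$ by~\eqref{eq:rank}.

So $Q_z=\ell_z\otimes\ell_z$ with $\ell_z(w_0)=1$ for all but an $O(\eps_0)$-fraction of the $z$. Writing $\ell_z=\Tr\langle\cdot,g(z)\rangle$ defines a table, which passes with probability $1-O(\eps_0)$ by (H5). For small $\eps_0$, Lemma~\ref{lem:pcp} shows that~\eqref{eq:sys} is solvable.
\end{proof}

\subsection{A Small Gap}

For a random subset $R$ of a finite set $\Omega$ and for $T\subseteq\Omega$, let $h(T)=\Pr[R\cap T\ne\emptyset]$.

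\begin{lemma}\label{lem:small}
There are positive rationals $\gamma\le1/2$, $\delta$ and $c\le1-\delta$ such that, given $\Omega$ and the distribution of $R$, it is NP-hard to distinguish:
\begin{description}
\item[Yes:] Some $T$ of density $\gamma$ has $h(T)\le\delta$.
\item[No:] Every $T$ of density at least $(1-c)\gamma$ has $h(T)\ge\delta+c$.
\end{description}
\end{lemma}

\begin{proof}
We reduce from Lemma~\ref{lem:lin}; implicit constants may depend on $d$. Choose, in this order, a small $\theta$, a much smaller $\eta$, a large power of two $N/N_0$, a large power of two $N_0$, and a small $\lambda$.

Index $d$ rows by $\F_2^{\log_2d}$. For $u\ne0$, a \emph{$u$-pairing} is a uniform element of $X^d$ subject to $x_j=x_{j+u}$ for all $j$. Form a random $d\times N$ array with independent columns as follows.
\begin{itemize}
\item For each $u\ne0$, there are $N_0$ columns that are $u$-pairings.
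\item There is one \emph{special} column. With probability $\theta$ it is a \emph{weight test}, that is, a pairing with one entry resampled. Otherwise it is drawn from $\mathcal H$ or is a $u$-pairing, and these $d$ options are equally likely.
\item The other $N_1\ge N/2$ columns are drawn from $\mathcal M$.
\end{itemize}
Each row $\xi_j$ is uniform in $X^N$. For a symmetric function $f:X^N\to\{\pm1\}$, let $v(f)$ be the probability that the array \emph{fails}, meaning that $\prod_jf(\xi_j)=-1$.

\emph{Step 1: every proper subset $J$ of rows satisfies $|\E\prod_{j\in J}f(\xi_j)-(\E f)^{|J|}|\le\eta$.}
We use a hybrid argument as in~\cite{Mos}. Ignore the rows outside $J$, and fix $j_0\notin J$. Replace the columns one at a time by columns with independent entries, starting with those from $\mathcal M$.

At each step, every row $j\in J$ has $k$ \emph{private} entries that are independent of all other entries. While we replace the $\mathcal M$-columns, these are its $k=N_0$ entries in the $(j+j_0)$-pairings. Afterwards, they are its $k=N_1$ entries in the replaced $\mathcal M$-columns. Average over the private entries, and condition on the remaining entries outside the current column $x$. Then $f(\xi_j)$ becomes $m_j+\psi_j(x_j)$, with $|m_j|\le1$, $|\psi_j|\le2$ and $\E\psi_j=0$. By (F3), $\E\psi_j^2\le1/k$. The step changes the expectation by at most
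\[
\sum_{J'\subseteq J,\ |J'|\ge2}\Big|\E\prod_{j\in J'}\psi_j(x_j)\Big| .
\]
This is always $O(1/k)$. For an $\mathcal M$-column, a term with $|J'|=2$ is at most $\lambda/N_0$. For a larger term, take three of its factors $\psi,\psi',\psi''$. Put $\tau=N_0^{-1/4}$ and $\chi=|\psi|\mathbf 1[|\psi|>\tau]$, so that $\E\chi\le1/(\tau N_0)$. Then
\[
\E|\psi\psi'\psi''|\le\tau\,\E|\psi'\psi''|+2\,\E[\chi|\psi'|]\le\frac\tau{N_0}+\frac2{\tau N_0^{3/2}}+\frac{2\lambda}{N_0}.
\]
The total change is $O\big(\frac N{N_0}(N_0^{-1/4}+\lambda)+\frac{N_0}N\big)\le\eta$. Expanding $\prod_j(1+f(\xi_j))/2$ now gives
\begin{equation}\label{eq:and}
\big|\Pr[f(\xi_j)=1\text{ for all }j]-2^{1-d}(1-v(f))\big|\le\eta+|\E f| .
\end{equation}

\emph{Step 2: two rows are nearly uncorrelated.}
Take $[0,1]$-valued functions of two different rows, where the array may be extended by further $\mathcal M$-columns or deprived of its special column. Suppose that each function is symmetric in a set of at least $N/2$ entries containing all entries not from $\mathcal M$. Condition on the at most $dN_0$ columns not from $\mathcal M$. By (F2), (F3) and the law of total covariance, the covariance is at most $\lambda+O(N_0/N)\le\eta$.

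\emph{Step 3: in the No-case, $|\E f|\le4\eta$ implies $v(f)>\theta(3/8+\eps_0/2)$.}
Suppose not, so that in particular $v(f)\le\theta$. Let $s_k$ be the probability that $f$ changes when $k$ entries of a uniform input are resampled. For $k\le N/2$, resample $k$ of the $\mathcal M$-columns. If neither array fails and the value of row $0$ changes, then so does the value of another row. By Step~2,
\[
s_k\le2\theta+(d-1)(s_k^2+\eta)\le3\theta+ds_k^2 .
\]
So $s_k\le1/(2d)$ implies $s_{2k}\le2s_k\le12\theta\le1/(2d)$. Since $s_N=(1-(\E f)^2)/2>1/(2d)$, we must have $s_1>1/(2d)$.

Let $B$ be the array without its special column, and put $F_j(x)=f(B_j,x)$ for its rows $B_j$. We identify signs with elements of $\F_2$. Then $s_1=\E_B\,s(F_0)$. Let $e(B)$ be the failure probability given $B$ and given that the special column is not a weight test. Its mean is at most $2\theta$.

Resampling the common entry of rows $0$ and $u$ in a special $u$-pairing shows that $F_0F_u$ is $O(e(B))$-close to a constant sign. A pairing also shows that the product of these signs is $1$, unless $e(B)=\Omega(1)$. So for every column with uniform marginals, $\prod_jF_j(x_j)=\prod_jF_0(x_j)$ except with probability $O(e(B))$. Consequently $F_0$ violates $\mathcal H$ with probability $O(e(B))$, and the weight test gives $s_1\le3/8+\eps_0/2+O(\theta)$.

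Further, $|s(F_0)-s(F_u)|=O(e(B))$. By Step~2, the variance of $s(F_0)$ is thus $O(\theta)$. So some $B$ has $e(B)=O(\theta)$ and $|s(F_0)-s_1|=O(\sqrt\theta)$. For small $\theta$, its function $F_0$ contradicts the No-case of Lemma~\ref{lem:lin}.

\emph{Step 4: the instance.}
Let $\Omega$ list the arrays, with repetitions according to their probabilities. Let $R$ consist of the arrays with a row that is a permutation of a uniform $\xi\in X^N$. Put
\[
\gamma=2^{1-d}(1-3\theta/8)-2\eta,\qquad\delta=1/2+\eta,\qquad c=\eta,
\]
and repeat elements so that $\gamma|\Omega|$ is an integer.

In the Yes-case, $f(\xi)=(-1)^{\sum_iF(\xi_i)}$ has $v(f)=3\theta/8$ and $\E f=2^{-N}\le\eta$. By~\eqref{eq:and}, there is a set $T$ of density $\gamma$ in which all rows have $f=1$. It has $h(T)\le\delta$.

In the No-case, let $h(T)<\delta+c$. The permutations of the rows occurring in $T$ form a set of density $h(T)$ in $X^N$. Enlarging it if necessary, we get a symmetric $f$ with $|\E f|\le4\eta$ that is $1$ on all these rows. By Step~3 and~\eqref{eq:and}, the density of $T$ is at most $\gamma+7\eta-2^{-d}\theta\eps_0<(1-c)\gamma$.
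\end{proof}

\subsection{Amplification}

Let $\operatorname{cut}(T)$ be the probability that $R$ meets both $T$ and $\Omega\setminus T$.

\begin{lemma}\label{lem:large}
For every $K$ there are constants $0<\gamma\le1/2$ and $\rho\ge\gamma$ such that, given $\Omega$ and the distribution of a non-empty set $R\subseteq\Omega$, it is NP-hard to distinguish:
\begin{description}
\item[Yes:] Some $T$ of density $\gamma$ has $h(T)\le\rho$.
\item[No:] Every $T$ of density $\beta$ has $\operatorname{cut}(T)\ge K\rho\sqrt{\beta(1-\beta)/\gamma}$.
\end{description}
\end{lemma}

\begin{proof}
Start from Lemma~\ref{lem:small}, write $\gamma_0$ for its $\gamma$, and let $w=c^2/20$. Let $R'$ be $\Omega$, a uniform singleton, or $R$, with probabilities proportional to $1$, $1/\gamma_0$ and $w$. For a non-empty $T$ of density $\beta=u^2\gamma_0$, the hitting probability becomes
\[
h'(T)=\frac{1+u^2+w\,h(T)}{1+1/\gamma_0+w}.
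\]
In the Yes-case this is at most $\rho_0:=(2+w\delta)/(1+1/\gamma_0+w)$, and $\rho_0\ge\gamma_0$. In the No-case,
\[
(u-1)^2+w\,h(T)\ge wu(\delta+c/2).
\]
Indeed, if $|u-1|\le c/4$ then $h(T)\ge\delta+c$, and otherwise $(u-1)^2\ge wu$. Hence $h'(T)\ge\kappa\sqrt\beta$ for all $T$, where $\kappa=(1+c')\rho_0/\sqrt{\gamma_0}$ for a constant $c'>0$.

Integrating over level sets and using the triangle inequality, we get $\E\max_{x\in R'}\phi(x)\ge\kappa\|\phi\|_2$ for all $\phi\ge0$, with $\max\emptyset=0$. This inequality tensorizes. For independent copies $R_1',R_2'$,
\[
\E\max_{R_1'\times R_2'}\phi\ \ge\ \E\max_{x\in R_1'}\E\max_{y\in R_2'}\phi(x,y)\ \ge\ \kappa\,\E\max_{x\in R_1'}\|\phi(x,\cdot)\|_2\ \ge\ \kappa^2\|\phi\|_2,
\]
and by induction $k$ copies give the factor $\kappa^k$.

The new ground set is $\Omega^k$. The new random set is $R_1'\times\dots\times R_k'$ together with one independent uniform element. Put $\gamma=\gamma_0^k$ and $\rho=2\rho_0^k$. In the Yes-case, take $T^k$. In the No-case, a set of density $\beta\le1/2$ is cut with probability at least $\frac12\kappa^k\sqrt\beta=\frac14(1+c')^k\rho\sqrt{\beta/\gamma}$. Complementary sets have the same cut, so a large constant $k$ suffices.
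\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Choose $J$ with $0.9^J\le\eps/2$, and then a small rational $\zeta>0$. Apply Lemma~\ref{lem:large} with $K=14/(\zeta\sqrt\eps)$. Let $N$ be a large constant with $\zeta N\in\mathbb N$, and choose a rational $p\le1$ with
\[
6\le pK\rho\sqrt{\eps\zeta N/\gamma}\le7 .
\]
A \emph{random box} for $x\in\Omega^N$ is made as follows. Permute the coordinates of $x$ at random and drop the last $\zeta N$. For each remaining $i$, independently, let $L_i=\{x_i\}$ with probability $1-p$, and let $L_i$ be a fresh copy of $R$ otherwise. The box is $\prod_iL_i$.

A vertex consists of a uniform \emph{center} $x\in\Omega^N$ and $J$ independent random boxes for $x$. Vertices are repeated according to their probabilities. Two vertices are adjacent if a box of one meets a box of the other. The graph has polynomial size.

In the Yes-case, let $S(y)$ count the coordinates of a tuple $y$ that lie in $T$. For a box with center $x$, let $D$ be the maximum of $|S(y)+\gamma\zeta N-S(x)|$ over its elements $y$. The dropped coordinates contribute at most $\sqrt{\gamma\zeta N}$ to $\E D$. A replaced coordinate matters only if $x_i\in T$ or $L_i$ meets $T$. These contribute at most $2\rho pN\le\sqrt{\gamma\zeta N}$.

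Let $V_0$ consist of the vertices having a box with $D>D_0:=2J\sqrt{\gamma\zeta N}/\eps$. By Markov's inequality, $V_0$ has density at most $\eps$. Let $\pi$ order the vertices by the value of $S$ at their centers. For adjacent vertices outside $V_0$, these values differ by at most $2D_0$. Each value of the binomial variable $S(x)$ has probability $O(1/\sqrt{\gamma N})$. So the positions differ by $O(J\sqrt\zeta/\eps+1/\sqrt{\gamma N})$, which is at most $\eps$ for small $\zeta$ and large $N$.

In the No-case, take vertex sets $Y,Y'$ of density at least $\eps$. Let $\mathcal B$ be the set of boxes occurring in $Y$. Let $\mathcal C$ be the set of centers whose random box lies in $\mathcal B$ with probability at least $0.9$. Then $\mathcal C$ is invariant under permuting coordinates, and its density is at least $\eps-0.9^J\ge\eps/2$. Define $\mathcal B'$ and $\mathcal C'$ from $Y'$ in the same way.

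We couple a box for a uniform $x\in\mathcal C$ with a box for a uniform $x'\in\mathcal C'$, one coordinate at a time as in~\cite{Mar}. By symmetry, the random permutations can be omitted. Call a prefix of $x$ \emph{good} if at least an $\eps/8$-fraction of its extensions lie in $\mathcal C$, and likewise for $x'$. Summing over the first prefix that is not good shows that $x$ has such a prefix with probability at most $1/4$. The same holds for $x'$.

Consider a good prefix with $k\ge\zeta N$ coordinates left, and let $P\ge\eps/8$ be the fraction of its extensions in $\mathcal C$. Let $\nu$ be the conditional law of the next coordinate. For $T\subseteq\Omega$ of density $\beta$, let $\bar T$ be the fraction of the remaining coordinates that lie in $T$, for a uniform extension. Symmetry and Cauchy--Schwarz give
\[
|\nu(T)-\beta|=\frac{|\E[\mathbf 1_{\mathcal C}(\bar T-\beta)]|}{P}\le\sqrt{\frac{\beta(1-\beta)}{kP}}\le\sqrt{\frac{8\beta(1-\beta)}{\eps\zeta N}}\le\frac p2\operatorname{cut}(T).
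\]
So if both prefixes are good, then for every $T$,
\[
\Pr[L_i'\cap T\ne\emptyset]-\Pr[L_i\subseteq T]=(1-p)\big(\nu'(T)-\nu(T)\big)+p\operatorname{cut}(T)\ge0 .
\]
By the weighted form of Hall's theorem, we can then couple the next step so that $L_i\cap L_i'\ne\emptyset$ always holds. If a prefix is not good, we continue independently.

The two boxes therefore meet with probability at least $1/2$. Each has the correct marginal law, so they lie in $\mathcal B$ and $\mathcal B'$, respectively, with probability at least $0.9$ each. All three events occur together with positive probability, which gives an edge between $Y$ and $Y'$.
\end{proof}

\end{document}
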